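# The Cost of Independent Weighted MinHash: Scale-Free Algorithms and a Matching Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** DartMinHash computes $k$ independent weighted minhashes of a vector $x$ with $n$ nonzeros in expected time $O(k\log k+n\log(\|x\|_1+1/\|x\|_1))$. We improve this to $O(n+k+kH)$, where $H$ is the entropy of $x/\|x\|_1$. This bound does not depend on the scale of $x$, and is always $O(n+k+k\log\min(n,k))$. With words of at least $\log^{3+\varepsilon}k$ bits, we obtain the optimal time $O(n+k)$ on every input. We also prove that any algorithm using a fully random hash function with $w$-bit values needs time $\Omega(k\log^2k/w)$, even on unweighted sets. For $w=\Theta(\log k)$, our entropy bound is optimal at every level of entropy.

## 1. Introduction

For nonzero $x\in\mathbb R_{\ge0}^d$, write
$$n=\|x\|_0,\qquad \|x\|=\|x\|_1,\qquad p_i=x_i/\|x\|,\qquad H(x)=\sum_i p_i\log(1/p_i).$$
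Logarithms are binary, and $\ln$ is the natural logarithm.

Random functions $h_1,\dots,h_k$ are *$k$ independent minhashes* if
$$\Pr[h_j(x)=h_j(y)]=\frac{\sum_i\min(x_i,y_i)}{\sum_i\max(x_i,y_i)}\qquad\text{for all }j,x,y,$$
and the $k$ collision patterns $(\mathbf 1[h_j(x)=h_j(y)])_{x,y}$ are mutually independent. We call $j$ a *column*.

### Model

We use a word RAM with $w\ge\log(dk)$ bits per word and the usual arithmetic and bit operations. The input is a list of pairs $(i,x_i)$. Weights are floating-point numbers with $O(w)$-bit mantissa and exponent.

As in [6], we assume a fully random hash function $F$. It maps each *key*, a nonempty tuple of words, to an independent uniform word. An evaluation costs the number of words in the key. Algorithms are deterministic given $F$.

### Previous results

MinHash is due to Broder [4]. Ioffe [13] computes $k$ independent weighted minhashes in time $O(nk)$. Ertl's BagMinHash [8] avoids the product $nk$, with a cost per element that depends on the length of the number format. The best proved bound I know of is Christiani's for DartMinHash [6]:
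$$O\big(k\log k+n\log(\|x\|+1/\|x\|)\big).$$
Ertl's later TreeMinHash [10] is a practical refinement of these two algorithms.

Time $O(n+k\log k)$ is known for two related problems:

- sketching unweighted sets with dependent but well-concentrated columns [7];
- sketching the different "probability Jaccard" similarity [9, 15].

I know of no earlier bound that removes the $k\log k$ term for independent minhashes, other than $O(nk)$ for tiny supports and rejection sampling for dense inputs. I also know of no earlier superlinear lower bound.

### New results

**Theorem 1.** $k$ independent minhashes can be computed in expected time $O(n+k+kH(x))$.

We have $H(x)\le\log n$. Also $kp\log(1/p)\le kp\log k+1$, so $kH(x)\le k\log k+n$. The time is therefore always $O(n+k+k\log\min(n,k))$, and it is linear when the entropy is bounded. The algorithm uses no word-level parallelism, and also works for real weights in the real-number model of [6].

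**Theorem 2.** Fix $\varepsilon>0$. If $w\ge\log^{3+\varepsilon}k$, then $k$ independent minhashes can be computed in expected time $O(n+k)$.

**Theorem 3.** There are absolute constants $c>0$ and $N_0$ with the following property. Let $N_0\le N\le k$, $1\le m\le N$ and $d\ge k^{24}$ be integers. Every algorithm computing $k$ independent minhashes has an input on which its evaluations of $F$ have expected total cost at least
$$c\,\frac mN\cdot\frac{k\log^2N}{w}.$$
The input can be chosen with integer weights, at most $m+2$ nonzeros, and entropy at most $2+(m/N)\log N$. If $m=N$, it can instead be chosen as an unweighted set of at most $2N$ elements.

For large $k$ and $d\ge k^{24}$, this has three consequences.

- Let $w=\Theta(\log k)$. For each $h\in[4,\log k]$, some input with $n\le k+2$ and $H(x)\le h$ needs time $\Omega(kh)$. To see this, take $N=k$ and $m=\lfloor k(h-2)/\log k\rfloor$. Since $n+k$ is the size of the input and output, Theorem 1 is optimal.
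- For the same $w$, the complexity on unweighted sets of at most $n$ elements is $\Theta(n+k\log k)$ whenever $n\ge k^{\Omega(1)}$.
- Time $O(n+k)$ is impossible if $w=o(\log^2k)$, so Theorem 2 needs an assumption on $w$.

I do not determine the exact word length at which linear time becomes possible, or the complexity on unweighted sets of size $k^{o(1)}$. Theorem 3 does not apply to sketches with dependent columns or to hash values of infinite precision.

## 2. Darts

Both algorithms exactly simulate the dart scheme of [6]. We may assume that $k$ is a power of two.

For each element $i$ and column $j$, take an independent unit-rate Poisson process on $(0,\infty)^2$. Its points $(v,t)$ are *darts*, with *rank* $t$. A dart *hits* $x$ if $v\le x_i$. The *winner* of column $j$ is its hitting dart of least rank, and $h_j(x)$ is a key naming that dart.

The winners for $x$ and $y$ agree exactly when the winner for $\max(x,y)$ also hits $\min(x,y)$. Its location is uniform under $\max(x,y)$, so this defines $k$ independent minhashes. Moreover,
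$$\Pr[\text{the winner of column }j\text{ has rank}\ge t]=e^{-t\|x\|}.\tag{1}$$

Each random object reads its own stream of bits, obtained from $F$ by appending a counter to its key. Uniform reals are read lazily. Comparing a fresh uniform real with an independent number needs more than $r$ bits with probability $O(2^{-r})$. So we can exactly flip any coin whose bias is computable to $r$ bits in time polynomial in $r$. In the same way we can sample, by inversion, a Poisson variable with such a mean, if the mean is at most 1. All moments of these running times are bounded.

The algorithms store the best hitting dart seen in each column. To *offer* a dart is to test whether it hits $x$ and, if so, to compare it with the stored dart. Each dart is offered at most once and its unread bits are fresh. An offer therefore takes $O(1)$ expected time, conditionally on the past.

## 3. Constant-time access to Poisson intervals

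The following lemma removes the dependence on scale. The idea of exposing independent regeneration points comes from finitary coding; see Angel and Spinka [2]. We also need to fill the gaps between those points quickly.

**Lemma 4.** Let $\lambda=2^{-7}$. From $F$ one can define independent variables $N_I\sim\mathrm{Poi}(\lambda2^{-|I|})$, one for each finite nonempty interval $I\subset\mathbb Z$, that support the following query. $\mathrm{Stab}(s)$ lists all $(I,N_I)$ with $s\in I$ and $N_I>0$. Its running time has fourth moment $O(1)$, uniformly in $s$.

**Proof.** Put $\delta=1/8$ and $\rho=7/8$.

*Step 1: independent marks.* First take independent variables $N_I$ with the stated laws, for $I\subset\{1,2,\dots\}$ only. A site is *covered* if it lies in some $I$ with $N_I>0$, and *vacant* otherwise. Site $r$ is vacant with probability
$$u_r=\exp(-2\lambda(1-2^{-r})).$$
Set $u_0=1$. Since $0\le u_{r-1}-u_r\le\lambda2^{1-r}$, the numbers
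$$\alpha_r=1-\sum_{s=1}^r(u_{s-1}-u_s)\rho^{1-s}$$
lie in $[1-7\lambda/3,\,1]$. Hence $\eta_r=\delta/\alpha_r\le1/4$.

Mark site 0 and scan to the right. Mark a vacant site with probability $\eta_r$, where $r$ is its distance from the previous mark. The decisions up to a site depend only on intervals starting at or before it, and no interval with $N_I>0$ contains a mark. So the process starts afresh at every mark.

Let $Y$ be the first positive mark, and let $y_r=\Pr[Y\ge r,\ r\text{ vacant}]$. We claim that $y_r=\rho^{r-1}\alpha_r$, which gives
$$\Pr[Y=r]=\eta_ry_r=\delta\rho^{r-1}.$$

For $r=1$ we have $y_1=u_1=\alpha_1$. If the claim holds below $r$, then each of the sites $1,\dots,r-1$ is marked with probability $\delta$. Decomposing by the last mark before $r$ gives
$$u_r=y_r+\delta\sum_{s=1}^{r-1}y_s.$$
Subtracting the same identity for $r-1$ gives $y_r=\rho y_{r-1}+u_r-u_{r-1}=\rho^{r-1}\alpha_r$, as claimed.

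Thus the marks are independent Bernoulli$(\delta)$ variables. Given the marks, the contents of different gaps are independent.

*Step 2: filling a gap.* Given $Y=L$, let $\nu_L$ be the law of $(N_I)_{I\subset[1,L-1]}$. Its density with respect to the unconditioned law is proportional to $\prod_{r<L\text{ vacant}}(1-\eta_r)$. It is therefore also proportional to
$$f=\prod_{r<L\text{ covered}}(1-\eta_r)^{-1}.$$

Propose independent counts $N_I\sim\mathrm{Poi}(\lambda(2/3)^{|I|})$, and put $V=\sum_I|I|N_I$. The proposal has density proportional to $(4/3)^V$. At most $V$ sites are covered, so $(3/4)^Vf\le1$. Accept with probability $(3/4)^Vf$, and repeat until a proposal is accepted. The result has law $\nu_L$.

The empty proposal is always accepted and has probability at least $e^{-2\lambda L}$. The time of one trial has fourth moment polynomial in $L$. By Minkowski's inequality, the total time has $L^4$ norm at most
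$$\mathrm{poly}(L)\sum_{r\ge0}(1-e^{-2\lambda L})^{r/4}\le\mathrm{poly}(L)\,e^{2\lambda L}.$$

*Step 3: the construction on $\mathbb Z$.* Use $F$ to mark each integer independently with probability $\delta$. Fill each gap by Step 2, using a separate stream keyed by its left mark. Set $N_I=0$ if $I$ contains a mark.

To check the law, fix a finite window and force a mark at a site far to its left. By Step 1, the counts of intervals in the window then have exactly the required law. Forcing the mark changes these counts only if there is no mark between that site and the window. The probability of this tends to zero as the site moves left, so the unforced counts have the required law too.

$\mathrm{Stab}(s)$ finds the gap containing $s$ and fills it. That gap has length $L$ with probability at most $L\rho^{L-1}$. The fourth moment of the time is at most $\sum_L\mathrm{poly}(L)(\rho e^{8\lambda})^L$, which is finite because $\frac78e^{1/16}<1$. ∎

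## 4. Proof of Theorem 1

### Generating the darts

Fix an element $i$. For integers $a,b$, *cell* $(a,b)$ is $[2^a,2^{a+1})\times[2^b,2^{b+1})$. Over all columns it must contain $\mathrm{Poi}(k2^{a+b})$ darts. Put $\kappa=\log k+8$.

A cell is a *core cell* if $a+b\le-\kappa$. Core cells correspond bijectively to integer intervals $I=[b,-\kappa-a]$, and $k2^{a+b}=\lambda2^{-|I|}$. We take their counts from a copy of Lemma 4 keyed by $i$. Each of these darts receives a uniform column.

The other cells are *bulk cells*. For each one, split the columns into consecutive blocks of size
$$\beta=\min\big(k,\max(1,2^{-a-b})\big).$$
A cell together with a block is a *box*. A box receives an independent $\mathrm{Poi}(\beta2^{a+b})$ number of darts, each in a uniform column of the block. Its mean satisfies
$$2^{-7}\le\beta2^{a+b}\le\max(1,2^{a+b}).\tag{2}$$
So *opening* a box, that is, generating and offering its darts, takes expected time proportional to its mean.

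Every dart receives a uniform position in its cell. By Poisson splitting, this is exactly the process of Section 2, and it does not depend on the input.

Let $A_i=\lfloor\log x_i\rfloor$.

**Lemma 5.** For any integer $B$, all darts of element $i$ in cells with $a\le A_i$ and $b<B$ can be offered in expected time $O(1+kx_i2^B)$.

**Proof.** These cells have total mean at most $2kx_i2^B$, which bounds the cost of the bulk cells.

A relevant core interval has left endpoint at most $B-1$ and right endpoint at least $-\kappa-A_i$. It therefore contains a site of
$$[\min(-\kappa-A_i,\,B-1),\ B-1].$$
Stab these sites, and report each relevant interval at the first site where it is found. The number of sites is $1+\max(0,A_i+B-1+\kappa)=O(1+k2^{A_i+B})$. ∎

### The algorithm

Let $q_i=\max(p_i,1/k)$. Choose integers $B_i$ such that $T_i=2^{B_i}\|x\|$ satisfies
$$2\ln(e/q_i)\le T_i=O(\ln(e/q_i)).$$
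Constant-factor approximations suffice, so this takes $O(n)$ time.

1. For each $i$ in the support, apply Lemma 5 with $B=B_i$.
2. Run rounds $b=\min_iB_i,\ \min_iB_i+1,\dots$. At the start of round $b$, a column is *live* unless it stores a dart of rank below $2^b$. Stop if no column is live. Otherwise, for each $i$ with $B_i\le b$:
   - call $\mathrm{Stab}(b)$ and offer the darts of the core cells $(a,b)$ with $a\le A_i$;
   - in each bulk cell $(a,b)$ with $a\le A_i$, open the boxes whose block contains a live column.

Suppose a column's winner belongs to element $i$ and cell $(a,b)$. If $b<B_i$, it is offered in step 1. Otherwise the column is live through round $b$, and the winner is offered in that round. So the output is correct.

It also follows that a column is live in round $b$ exactly when its winner has rank at least $2^b$.

### Running time

Step 1 costs $O(\sum_i(1+kp_iT_i))=O(n+k+kH(x))$.

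Consider round $b$, and put $T=2^b\|x\|\ge2$. By (1), each column is live with probability $e^{-T}$. The round is run with probability at most $ke^{-T}$.

*Bulk cells.* Take a bulk cell of element $i$, and put $y=2^{a+b}\le p_iT$. Its contents are independent of the set of live columns. Its expected cost is $O(ky)$, the cost of opening every box. By (2), it is also $O(ke^{-T}\max(1,y))$. The geometric mean of these two bounds is $O(ke^{-T/2}(\sqrt y+y))$. Summing over $a\le A_i$ gives $O(k\sqrt{p_i}\,Te^{-T/2})$.

*Core cells.* The cost of the stab may be correlated with the event that the round is run. By Cauchy–Schwarz, its expected contribution, including offers, is
$$O(\sqrt{ke^{-T}})=O(k\sqrt{q_i}\,e^{-T/2}).$$

*Summing over rounds.* Element $i$ takes part only when $T\ge T_i$, and then $e^{-T/4}\le\sqrt{q_i}$. Its expected cost in the round is thus $O(kq_iTe^{-T/4})$. Since $T$ doubles each round, its total cost is $O(kq_i)$. Finally, $\sum_ikq_i\le k+n$.

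*Bookkeeping.* The $B_i$ lie in a range of length $O(k)$, so we bucket the elements by $B_i$ in time $O(n+k)$. Each round filters the previous sorted list of live columns. It then builds the lists of live blocks of sizes $2,4,\dots,k$, each from the preceding list. The expected total length of a round's lists is at most
$$\sum_\beta\min(k/\beta,\,ke^{-T})\le ke^{-T/2}\sum_\beta\beta^{-1/2}=O(ke^{-T/2}).$$
This sums to $O(k)$ over all rounds. ∎

## 5. Proof of Theorem 2

We generate and sort many darts per word operation, and then inspect only $O(1)$ darts per column.

Constants in this section may depend on $\varepsilon$. We may assume that $\varepsilon\le1$, and by Theorem 1 that $k$ is large. Put $\ell=\log k$. Choose powers of two
$$G=\Theta(\ell^{\varepsilon/4}),\qquad K=\Theta(\ell^2G^3).$$
A word holds $K$ records of $O(\ell)$ bits each.

We use two standard facts about such packed words. The masks they need can be built in time $\mathrm{poly}(K)=O(k)$.

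- **Packed sorting** [1]. A layer of a bitonic network takes $O(1)$ word operations. So one word can be sorted in time $O(\log^2K)$, and two sorted words can be merged in time $O(\log K)$. Merge sort then sorts $M$ packed records in time $O((1+M/K)\log K\log(M+K))$.
- **Parallel comparison** [11]. The number of records in a word that are smaller than a given value can be found in $O(1)$ time.

### Generating the darts

Cell $(a,b)$ is now $[G^a,G^{a+1})\times[G^b,G^{b+1})$. For each element, it receives $\mathrm{Poi}(kG^{a+b+2})$ *candidates*. A candidate has a uniform column and coordinates $(v,t)=(G^{a+1}U,G^{b+1}U')$, with $U,U'$ uniform in $[0,1)$.

The candidates that fall inside their own cell are the darts, and they have the law of Section 2. Other candidates are discarded when offered.

Let $\kappa$ be the least integer with $kG^{2-\kappa}\le2^{-8}$. A core cell, meaning $a+b\le-\kappa$, has mean at most $\lambda2^{-|I|}$ for $I=[b,-\kappa-a]$. We obtain its candidates from Lemma 4 by independent thinning.

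Every other cell has a mean that is a power of two greater than $2^{-8}$. If the mean is at most $K$, the cell forms one *packet*. Otherwise it is a union of independent packets of mean $K$. The columns and the first $\ell$ bits of $U$ and $U'$ are read from the packet's hash words, $K$ candidates per word. Later bits come from each candidate's own stream.

A packet's size can be sampled in $O(1)$ expected time, as follows. For each of the $O(\log K)$ possible means, tabulate the result of inversion as a function of the first $\lfloor\ell/2\rfloor$ random bits. Leave blank the $O(K)$ entries within one grid step of a value of the distribution function. A blank entry is reached with probability $O(K/\sqrt k)$, and is then resolved lazily in expected time $\mathrm{poly}(K)$. Building the tables takes time $\sqrt k\,\mathrm{poly}(K)=O(k)$.

### The main pass

Choose a power of two $\tau$ with $1\le\tau\|x\|=O(1)$. Let $B$ be the least integer with $G^B\ge2\ell\tau$. Put $A_i=\lfloor\log_Gx_i\rfloor$, and let $X_i$ be the least power of two greater than $x_i$.

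We process the cells of element $i$ with $a\le A_i$ and $b<B$. Their total mean is $m_i=\Theta(kG^{A_i+B+1})$, so $\sum_im_i=O(k\ell G^2)$.

Put $y_i=\max(0,A_i+B-1+\kappa)$. As in Lemma 5, the core cells need $1+y_i$ stabs. There are at most $y_i^2$ other cells. Since $K=G^{O(1)}$, we have $y_i=O(1+\log(1+m_i/K))$. Element $i$ therefore needs $O(1+m_i/K)$ stabs and packets, which is $O(n+k)$ in total.

Offer all these core candidates individually. For each packet candidate, form the record
$$\big(\text{column},\ \lfloor v/X_i\rfloor,\ \lfloor t/\tau\rfloor,\ \text{packet number},\ \text{position in packet}\big),$$
where only nonempty packets are numbered.

Let $M$ be the number of packet candidates. If $M>k^2$, we simply offer them all. This contributes $O(\mathbb E M^2/k^2)=O(k)$ to the expected time.

Otherwise each record has $O(\ell)$ bits. Its second and third fields are prefixes of $U$ and $U'$, of lengths at most $\ell$ that are fixed within a packet. So $K$ records are formed with $O(1)$ word operations. Concatenate the records and sort them lexicographically. The expected sorting time is
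$$O\big((1+k\ell G^2/K)\,\ell\log K\big)=O(k).$$
One scan with parallel comparisons finds the start of every column in time $O(k+M/K)$.

Call $c=\lfloor t/\tau\rfloor$ the *class* of a record. In each column, offer the records with second field zero in sorted order. Stop on reaching a class $c$ for which the stored rank is below $c\tau$. Every hitting dart has second field zero, so this finds every winner of rank below $G^B$.

In one column, the expected number of records of class $c$ with second field zero is at most
$$\Big(\sum_i\sum_{a\le A_i}\min(G^{a+1},X_i)\Big)\sum_{b<B}\min(G^{b+1},\tau)=O(\|x\|)\cdot O(\tau)=O(1).$$
Here we used $G^B/\tau=G^{O(1)}$.

These records are offered only if the column has no hitting dart of rank below $c\tau$. That event has probability at most $e^{-c}$. It is independent of the records of class $c$, because it concerns a disjoint range of ranks. Each column thus costs $O(\sum_ce^{-c})=O(1)$ in expectation.

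### Remaining columns

Run rounds $b=B,B+1,\dots$ while some column has no stored dart of rank below $G^b$. In round $b$, offer individually all candidates of all cells $(a,b)$ with $a\le A_i$.

Put $T=G^b\|x\|\ge2\ell$. The round is run with probability at most $ke^{-T}$. Using independence for the packets and Cauchy–Schwarz for the stabs, its expected cost is
$$O\big(ke^{-T}\cdot kG^2T+(n+k)\sqrt{ke^{-T}}\big).$$
These terms sum to $O(n+k)$. ∎

**Counter overflow.** Both proofs charge one step for an operation on a counter, although counters are unbounded. In a run of $S$ steps, counters have $O(w+\log S)$ bits. The true time is therefore $O(S(1+(\log S)/w)^2)$.

The work before the rounds has second moment $(nk)^{O(1)}$. Even with nothing skipped, the work in a round has fourth moment $(nkT)^{O(1)}$, and the round is run with probability at most $ke^{-T}$. Hölder's and Minkowski's inequalities give $\mathbb ES^2\le2^{Cw}$ for a constant $C$.

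Runs with $S\le2^{2Cw}$ lose only a constant factor. Longer runs take time $O(S^{3/2})=O(2^{-Cw}S^2)$, and so contribute $O(1)$ in expectation.

## 6. Proof of Theorem 3

An algorithm must certify that the columns in which an element has a small rank avoid a random set of columns. We show that such a certificate is long, and that different elements need disjoint certificates.

The counting step follows the rectangle argument for lopsided set disjointness [14]. Removing frequently queried keys is an idea from random-oracle lower bounds [12, 3]. The first part of Step 1 adapts an argument of Broder and Mitzenmacher [5]. Notation is local to this section.

### The inputs

Put
$$W=\lceil4N/\ln N\rceil,\qquad u=k^{22},\qquad M=(k/N)\log^2N.$$
Take the following vectors with disjoint supports, called *items*:

- a *reference* $g$ of total weight $W$;
- group 0, consisting of $u$ single coordinates of weight $N-m$ (omitted if $m=N$);
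- groups $1,\dots,m$, each consisting of $u$ single coordinates of weight 1, called *light* items.

Let $z=(e_0,\dots,e_m)$ consist of one uniform item from each group, chosen independently. Put $X_z=g+\sum_ie_i$.

Let $t$ be the largest expected cost on the inputs $g$, $g+e$ for light $e$, and $X_z$. If $g$ is a single coordinate, all these inputs have entropy at most $\log3+(m/N)\log N$. For the unweighted statement, let $g$ consist of $W$ coordinates of weight 1.

We show that $tw=\Omega(mM)$. Since $mM\le k^2$, we may assume $tw\le k^2$.

A *partial assignment* fixes $F$ on finitely many keys. Its *cost* is the total length of those keys. A *completion* assigns independent uniform values to all other keys. Given the partial assignment revealed by a halting computation, $F$ is distributed as its completion.

### Step 1: the structure of any minhash

For an item $e\ne g$, let $D_e=\{j:h_j(g+e)\ne h_j(g)\}$.

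Fix a column $j$. For a nonempty set $A$ of items, let $x_A$ be their sum. Distinct items almost surely have distinct hash values. The probabilities $\Pr[h_j(x_A)=h_j(e)]=\|e\|/\|x_A\|$ sum to 1 over $e\in A$. So almost surely exactly one $e\in A$ has $h_j(e)=h_j(x_A)$. We say that it *wins* $A$.

For nonempty $B\subset A$, the event $h_j(x_A)=h_j(x_B)$ implies that the winner of $A$ lies in $B$. Both events have probability $\|x_B\|/\|x_A\|$, so they coincide almost surely. Thus the winner of $A$ wins every subset that contains it. For $g\notin A$, it follows that almost surely
$$h_j(g+x_A)=h_j(g)\iff j\notin\bigcup_{e\in A}D_e.\tag{3}$$

The event in (3) has probability $W/(W+\|x_A\|)=\mathbb E\exp(-\theta_j\|x_A\|)$, where $\theta_j$ is exponential with rate $W$. By inclusion–exclusion and the independence of the columns, these probabilities determine the joint law of all the sets $D_e$.

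We may therefore extend the probability space by mutually independent exponentials $\theta=(\theta_1,\dots,\theta_k)$ of rate $W$, so that given $\theta$ the events $j\in D_e$ are all independent, with
$$\Pr[j\in D_e\mid\theta]=1-\exp(-\theta_j\|e\|).\tag{4}$$
We take $z$ independent of $(F,\theta)$. Write $D_i=D_{e_i}$, $D_z=(D_i)_i$ and $R=[k]\setminus\bigcup_iD_i$.

### Step 2: removing shared keys

The *test* of a light item $e$ runs the algorithm on $g$ and on $g+e$. It determines $D_e$ and reads at most $2t$ keys in expectation.

Sample $r=k^{17}$ items independently and uniformly from each light group. Let $\Gamma$ be the partial assignment revealed by their tests. For $1\le i<i'\le m$, let $\mathcal C_{ii'}$ be the event that the tests of $e_i$ and $e_{i'}$ read a common key outside $\Gamma$.

Fix $F$, $e_i$, and a key read by the test of $e_i$. Suppose that the tests of a fraction $\pi$ of group $i'$ read this key. The probability that the test of $e_{i'}$ reads it and no sampled test does is at most $\pi(1-\pi)^r\le1/r$. Hence $\Pr[\mathcal C_{ii'}]\le2t/r$.

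By averaging, we can fix the samples so that
$$\sum_{i<i'}\Pr[\mathcal C_{ii'}]\le m^2t/r\le k^{-13}.\tag{5}$$

The entropy of $\Gamma$ is $w$ times its expected number of keys, which is at most $2mrtw\le2k^{20}$.

Index each group cyclically. For fixed $z$, the $u$ simultaneous shifts $z+\sigma$ use disjoint items. The variables $D_{z+\sigma}$ are therefore independent given $\theta$, and
$$\sum_\sigma I(D_{z+\sigma};\Gamma\mid\theta)\le H(\Gamma).$$
Averaging over $z$ gives $I(D_z;\Gamma\mid\theta,z)\le2k^{-2}$.

Define the *ideal experiment* by keeping $(z,\theta,\Gamma)$ and redrawing $D_z$ according to (4). By Pinsker's inequality, the real and ideal laws of $(z,\theta,\Gamma,D_z)$ have total variation distance at most $1/k$.

### Step 3: short certificates are unlikely

For $1\le i\le m$ and a partial assignment $P$ on keys outside $\Gamma$, define
$$Z_i(P)=\{j:\ \Pr[j\in D_i]\ge k^{-2}\text{ under a completion of }\Gamma\cup P\}.$$
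This set depends only on $z$, $\Gamma$ and $P$. Call $P$ a *certificate for $i$* if
$$D_i\subset Z_i(P)\quad\text{and}\quad Z_i(P)\cap R=\varnothing.$$

**Claim.** There is an absolute constant $\gamma>0$ such that, with $s=\gamma M/(6w)$ and $N_0$ large, a certificate for $i$ of cost at most $s$ exists with probability at most $1/4$.

**Proof.** The event depends only on $(z,\Gamma,D_z)$, so we first bound it in the ideal experiment. Let $C=\{j:\theta_j\le1/W\}$ and $\mu=k/W\ge k\ln N/(5N)$.

Each column lies in $D_i\cap C$ independently, with probability at least
$$(e^{-1/2}-e^{-1})(1-e^{-1/(2W)})\ge\frac1{10W}.$$
Put $\Delta=\lceil\mu/20\rceil$. A Chernoff bound gives $\Pr[|D_i\cap C|<\Delta]\le e^{-\mu/80}$.

Now condition on $(z,\theta,\Gamma)$ and fix $Z\subset[k]$. By (4), a column of $C$ lies in $R$ with probability at least $e^{-N/W}\ge N^{-1/4}$. It lies in $D_i$ with probability at most $1/W$. There are two cases.

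- If $|Z\cap C|\ge k/\sqrt N$, then $\Pr[Z\cap R=\varnothing]\le\exp(-kN^{-3/4})$.
- Otherwise,
$$\Pr[|D_i\cap Z\cap C|\ge\Delta]\le\frac{(\mu/\sqrt N)^\Delta}{\Delta!}\le\Big(\frac{20e}{\sqrt N}\Big)^{\mu/20}.$$

For large $N$, both bounds are at most $2^{-\gamma M}$ with an absolute $\gamma>0$. So each fixed $P$ has probability at most $2^{-\gamma M}$ of being a certificate while $|D_i\cap C|\ge\Delta$.

A partial assignment of cost at most $s$ can be written with $\lfloor s\rfloor$ symbols. Each symbol is a blank, a word of a key, or the last word of a key together with its value. There are thus at most $2^{3ws}=2^{\gamma M/2}$ such assignments.

By a union bound and Step 2, the real probability is at most $e^{-\mu/80}+2^{-\gamma M/2}+1/k$. This is at most $1/4$ for large $N_0$. ∎

### Step 4: the algorithm supplies disjoint certificates

Run the sampled tests, and then run the algorithm on $X_z$. Let $\Lambda$ be everything revealed, and let $\Pi=\Lambda\setminus\Gamma$. Then $\mathbb E\,\mathrm{cost}(\Pi)\le t$. By (3), the pair $(z,\Lambda)$ determines $R$.

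For $1\le i\le m$, let $P_i$ be the restriction of $\Pi$ to those keys that the test of $e_i$ reads with probability at least $k^{-6}$, given $(z,\Lambda)$.

*The $P_i$ are pairwise disjoint with probability at least $1-1/k$.* Fix $(z,\Lambda)$, and suppose that $P_i$ and $P_{i'}$ share a key. If the two tests are run on independent completions of $\Lambda$, both read that key with probability at least $k^{-12}$.

A pair of runs sharing no key outside $\Gamma$ has the same probability under independent completions as under one common completion. Taking complements gives $\Pr[\mathcal C_{ii'}\mid z,\Lambda]\ge k^{-12}$. By (5) and Markov's inequality, this happens for some pair with probability at most $1/k$.

*Each $P_i$ is a certificate for $i$ with probability at least $1-3/k$.* Except with probability $1/k$, the assignment $\Pi$ has at most $k^3$ keys. Fix such a $(z,\Lambda)$.

Couple a completion of $\Lambda$ with a completion of $\Gamma\cup P_i$ so that they agree outside $\Pi\setminus P_i$. The two runs of the test of $e_i$ differ only if the first reads a key of $\Pi\setminus P_i$. This has probability at most $k^3k^{-6}=k^{-3}$.

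Under completions of $\Lambda$, a column $j\in R$ has probability zero of lying in $D_i$. Under completions of $\Gamma\cup P_i$, that probability is therefore at most $k^{-3}<k^{-2}$. Hence $Z_i(P_i)\cap R=\varnothing$. The coupling also gives
$$\Pr[D_i\not\subset Z_i(P_i)\mid z,\Lambda]\le k\cdot k^{-2}+k^{-3}\le2/k.$$

### Conclusion

Combine Step 4 with the Claim. For each $i$, with probability at least $3/4-4/k\ge1/2$, the assignments $P_1,\dots,P_m$ are disjoint and $\mathrm{cost}(P_i)>s$. Therefore
$$t\ge\mathbb E\,\mathrm{cost}(\Pi)\ge\frac{ms}2=\frac{\gamma}{12}\cdot\frac mN\cdot\frac{k\log^2N}{w}.\qquad∎$$
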